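# The extended Kalman filter converges semiglobally, with a sharp basin of attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krener proved that the extended Kalman filter (EKF) converges locally for globally Lipschitz systems in observable triangular form. We prove that the same filter, with arbitrary fixed noise weights, converges semiglobally. It suffices to take the initial covariance $P(0)=\rho\Pi$ with $\rho$ large. The error does not peak, so global Lipschitz bounds are unnecessary along bounded trajectories. Under Krener's hypotheses, with observability index $r$, the radius of convergence is at least of order $\rho$ for $r=1$, $\rho/\log\rho$ for $r=2$, and $\rho^{(r+1)/(2r-1)}$ for $r\ge3$. All these orders are optimal. We also obtain noise robustness, output feedback stabilization without saturation, and a small-noise limit theorem valid for every initial error.

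## 1. Known results and what is new

**The ordinary EKF.** Baras, Bensoussan and James [1] proved local convergence under a strong detectability condition. Krener [2] proved local exponential convergence for systems in observable form with bounded first and second derivatives, for all positive definite choices of the process weight $\Gamma$ and of $P(0)$.

Explicit basins were given by Reif, Sonnemann and Unbehauen [3] and improved by Bonnabel and Slotine [4], assuming $\underline pI\le P(t)\le\overline pI$. For a linear output, the radius in [4] is of order
$$(\underline p/\overline p)^{1/2}\,\lambda_{\min}(\Gamma)\big/\big(\overline p\,\sup|f_{xx}|\big).$$
Since $\overline p\ge|P(0)|$, this guarantee tends to zero as $P(0)$ grows. The global result in [4] requires the nonlinearity to be weak relative to the tuning.

**Retuned or modified filters.** For globally Lipschitz triangular systems, the high-gain EKF of Deza, Busvelle, Gauthier and Rakotopara [5] converges globally; see also [6]. It requires a large, specially scaled $\Gamma$. Busvelle and Gauthier [7], and Boizot, Busvelle and Gauthier [8], add a differential equation that lets the high-gain parameter decay or adapt. Ahrens and Khalil [9] use a high-gain EKF with bounded controls for output feedback. High-gain estimates generally peak, which Astolfi, Marconi, Praly and Teel [10] prevent by saturations in a different observer. Bernard, Mimmo and Marconi [11] obtain semiglobal convergence by replacing the Riccati equation with a Lyapunov equation and choosing the input actively.

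**Small white noise.** A theorem of Picard [12], extended in [13], bounds the normalized error and allows large initial covariances of bounded condition number. It assumes that the system is asymptotically linear and that the output map is strongly injective.

**New results.** We alter neither the filter equations nor the noise weights. To my knowledge, the following results are new.

1. The basin of the ordinary EKF exhausts the state space as $\rho\to\infty$, and the overshoot factor tends to $1$. For $t\ge1$, the bounds on the gain, decay rate and noise sensitivity do not depend on $\rho$ (Theorem 1).
2. No global Lipschitz condition is needed for bounded trajectories, and no saturation is needed in feedback (Corollary 2).
3. The growth rate of the basin is optimal for every observability index and every constant tuning (Theorem 3).
4. With small white noise and a fixed prior, the covariance reported by the EKF is asymptotically correct, whatever the initial error (Theorem 4).

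We use the Lyapunov function and optimal control comparisons of [1, 2], the scaling of Gauthier, Hammouri and Othman [14], and a weak compactness argument of the kind used in [6]. The main new step is to show that $P(t)^{-1}$ is initially comparable to a diagonal matrix with decreasing entries. In that metric, the entire linearization error is bounded independently of $\rho$.

## 2. Statements

Write $x=(x_1,\dots,x_r)\in\mathbb R^n$ with $x_j\in\mathbb R^{n_j}$. Consider
$$\dot x=f(t,x)+w,\qquad y=Cx+v,\qquad Cx=x_1, \tag{1}$$
where $v,w$ are disturbances and
$$f_j(t,x)=a_j(t,x_1,\dots,x_j)\,x_{j+1}+\varphi_j(t,x_1,\dots,x_j)\qquad(j<r). \tag{2}$$
The last block $f_r$ may depend on all of $x$. Known inputs are absorbed in the time dependence. We assume that $f$ is measurable in $t$ and $C^1$ in $x$, that $f_x$ is locally bounded, and that $f(\cdot,0)$ is locally integrable.

The EKF is
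$$\begin{aligned}\dot{\hat x}&=f(t,\hat x)+PC^\top R^{-1}(y-C\hat x),\\ \dot P&=AP+PA^\top+\Gamma-PHP,\qquad P(0)=\rho\Pi,\end{aligned}\tag{3}$$
with $A=f_x(t,\hat x)$ and $H=C^\top R^{-1}C$. Here $\Pi>0$ is fixed and $\rho\ge1$. The weights $\Gamma(t),R(t)$ are measurable symmetric matrices between $\gamma I$ and $\gamma^{-1}I$, for some $\gamma>0$.

Put $e=x-\hat x$ and $e_0=e(0)$. We write $|\cdot|$ for Euclidean and operator norms, and set
$$\|z\|=(|\Pi|\,z^\top\Pi^{-1}z)^{1/2}\ge|z|.$$
The two norms coincide when $\Pi=I$.

Fix $L>0$, a nondecreasing function $\omega\ge0$ with $\omega(0+)=0$, and compact convex sets $\mathcal K_j$ of injective $n_j\times n_{j+1}$ matrices. For a trajectory $x(\cdot)$ and $0<S\le\infty$, our hypothesis is the following.

**(H$_S$)** For almost every $t$ and all $z$ with $|z-x(t)|\le S$,
$$a_j(t,z)\in\mathcal K_j,\qquad |f_x(t,z)|\le L,\qquad |f_x(t,z)-f_x(t,x(t))|\le\omega(|z-x(t)|).$$

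The *data* are the block sizes, $\mathcal K_j$, $L$, $\omega$, $\gamma$ and $\Pi$. Define
$$\tau=\rho^{-1/(2r-1)},\qquad b=b_r(\rho)=\begin{cases}\rho,&r=1,\\ \rho/(1+\log\rho),&r=2,\\ \rho^{(r+1)/(2r-1)},&r\ge3.\end{cases}$$
Extending the disturbances by zero if necessary, put
$$\nu_0^2=\int_0^1(|v|^2+|w|^2),\qquad \nu^2=\sup_{t\ge0}\int_t^{t+1}(|v|^2+|w|^2).$$

**Theorem 1.** *There are $K,\lambda>0$, depending only on the data, with the following property. Let $x$ solve (1) on $[0,T)$, $T\le\infty$, and satisfy (H$_S$). Suppose that*
$$E:=(1+K\tau)\|e_0\|+K(\sqrt\rho\,\nu_0+\nu)<S,\qquad K\Big(\frac{|e_0|}{b}+\nu\Big)<1. \tag{4}$$
*Then every maximal solution of (3) exists on $[0,T)$ and satisfies there*
$$\|e(t)\|\le E, \tag{5}$$
$$|e_j(t)|\le K\,\frac{|e_0|+\sqrt\rho\,\nu_0}{(1+\rho t^{2j-1})^{1/2}}\qquad(t\le1), \tag{6}$$
$$|e(t)|\le K\Big(\exp(-\lambda t)\frac{|e_0|}{b}+\nu\Big),\qquad K^{-1}I\le P(t)\le KI\qquad(t\ge1). \tag{7}$$

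**Comparison with Krener's theorem.** In the observable form of [2], group the coordinates as $x_j=(x_{ij})_{i:\,l_i\ge j}$ and subtract the known input term from the output. This gives (1)–(2) with $r=\max l_i$ and constant injective $a_j$. Krener's hypotheses imply (H$_\infty$) with linear $\omega$, uniformly over inputs and trajectories.

His theorem is thus the case $\rho=1$, $v=w=0$. For general $\rho$, the same hypotheses give exponential convergence whenever $|e_0|<b_r(\rho)/K$.

**Corollary 2.** *Let $\dot x=F(x,u)$, $y=x_1$, have the form (2), with $F$ of class $C^1$. Suppose that, on each compact set, each $a_j$ takes values in a compact convex set of injective matrices. This holds if $a_j$ is constant and injective, or scalar and nowhere zero. Fix $\Gamma,R,\Pi$, and let $v=w=0$.*

*(a) For every $M>0$ there are $\rho_0,K,\lambda>0$ such that (5)–(7) hold for all $\rho\ge\rho_0$, provided $|e_0|\le M$ and $|x(t)|,|u(t)|\le M$ for all $t$.*

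*(b) Let $k$ be locally Lipschitz, and let $0$ be an asymptotically stable equilibrium of $\dot x=F(x,k(x))$ with basin $\Omega$. Let $X\subset\Omega$ and $\hat X\subset\mathbb R^n$ be compact. For all large $\rho$, the feedback $u=k(\hat x)$ gives $(x(t),\hat x(t))\to0$ from every initial condition in $X\times\hat X$.*

For the next theorem take scalar blocks, so that $n=r$. Let $Nx=(x_2,\dots,x_r,0)^\top$ and $\ell=(0,\dots,0,1)^\top$, and let $\sin$ act componentwise.

**Theorem 3 (sharpness).** *Fix $r\ge1$ and constant $\Gamma,R,\Pi>0$. There are $\kappa,K_*>0$ such that the system*
$$\dot x=Nx+(\kappa I+\ell\ell^\top)\big(x-\sin(x-u)-\sin u\big),\qquad y=x_1, \tag{8}$$
*has the following property. For every $\rho\ge1$ there are an input $u$ and an initial estimate with $|\hat x(0)|\le K_*b_r(\rho)$ for which the true state is $x\equiv0$ but $|\hat x(t)|\to\infty$.*

System (8) satisfies all of Krener's hypotheses. Its input matters only modulo $2\pi$, so it can be taken bounded. By Theorems 1 and 3, its radius of convergence, uniform over inputs, lies between two constant multiples of $b_r(\rho)$.

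Large $\rho$ also arises naturally from the statistically correct tuning. Let $\beta_1,\beta_2$ be independent standard Brownian motions, let $\Gamma,R$ be deterministic, and consider
$$dx=f(t,x)\,dt+\sigma\Gamma^{1/2}d\beta_1,\qquad dY=Cx\,dt+\sigma R^{1/2}d\beta_2.$$
The EKF with the true noise intensities and a fixed initial covariance $\Pi$ is (3) with $\rho=\sigma^{-2}$ and with $dY$ in place of $y\,dt$. It reports the covariance $\Sigma=\sigma^2P$.

**Theorem 4.** *Suppose that $a_j\in\mathcal K_j$ and $|f_x|\le L$ everywhere, and that $f_x$ is $L$-Lipschitz in $x$. Fix any $x(0),\hat x(0)\in\mathbb R^n$ and any $t>0$. As $\sigma\to0$,*
$$\mathbb E|e(t)|^2=O(\sigma^2),\qquad \Sigma(t)^{-1/2}e(t)\to\mathcal N(0,I)\quad\text{in law}.$$

**Scope.** As in the proof in [2], the filter runs in the triangular coordinates. The EKF is not invariant under nonlinear coordinate changes, and we make no claim about other coordinates. The gain is initially of order $\rho$. Accordingly, when $S<\infty$, condition (4) requires $\nu_0=O(\rho^{-1/2})$. When $S=\infty$, the tolerated noise level is independent of $\rho$.

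## 3. The Riccati equation

From now on, $c,K>0$ denote constants that depend only on the data and may change from line to line. The symbols $O$ and $\asymp$ have the same uniformity. Put $\varepsilon=1/\rho=\tau^{2r-1}$, and note that
$$\varepsilon\le 1/b\le\min(1,K\tau).$$

Call a measurable matrix function $A(t)$ *admissible* if, almost everywhere, $|A|\le L$, $A_{j,j+1}\in\mathcal K_j$, and $A_{jk}=0$ for $k>j+1$. In Sections 3 and 4, $A$ is any admissible function. The Riccati equation in (3) then has a global positive definite solution, and $Q=P^{-1}$ satisfies
$$\dot Q=-A^\top Q-QA+H-Q\Gamma Q,\qquad Q(0)=\varepsilon\Pi^{-1}. \tag{9}$$

**Lemma 5.** *If $0<t\le1$ and $\dot z=Az+\mu$ on $[0,t]$, then*
$$\sum_j t^{2j-1}|z_j(t)|^2\le K\int_0^t(|z_1|^2+|\mu|^2).$$
*If $\mu=0$, then also $\int_0^t|z_1|^2\le K\sum_jt^{2j-1}|z_j(t)|^2$.*

*Proof.* First let $t=1$. The second claim follows from Gronwall's inequality.

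If the first claim fails, there are admissible $A^i$ and solutions $z^i$ with $|z^i(1)|=1$ and $z_1^i,\mu^i\to0$ in $L^2$. By Gronwall's inequality, the $z^i$ are bounded in $H^1$. Along a subsequence, $z^i\to z$ uniformly and $A^i\to A$ weakly in $L^2$. The admissible functions form a closed convex set, so $A$ is admissible.

In the limit, $\dot z=Az$, $z_1=0$ and $|z(1)|=1$. If $z_1,\dots,z_j$ vanish identically, then $A_{j,j+1}z_{j+1}=0$ almost everywhere, so $z_{j+1}=0$. Hence $z=0$, a contradiction.

For general $t$, put $\tilde z_j(s)=t^{j-1/2}z_j(ts)$ on $[0,1]$. It solves the same kind of equation, with
$$\tilde A_{jk}(s)=t^{j-k+1}A_{jk}(ts),\qquad \tilde\mu_j(s)=t^{j+1/2}\mu_j(ts).$$
The matrix $\tilde A$ is admissible with $rL$ in place of $L$. Moreover, $\int_0^1|\tilde z_1|^2=\int_0^t|z_1|^2$ and $\int_0^1|\tilde\mu|^2\le\int_0^t|\mu|^2$. Apply the case $t=1$. ∎

For $0\le t\le1$, define
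$$d_j(t)=(\varepsilon+t^{2j-1})^{1/2},\qquad D(t)=\operatorname{diag}(d_j(t)I_{n_j}),\qquad m(t)=(t+\tau)^{1/2}.$$

**Lemma 6.**

*(a) For $t\le1$, $Q(t)\ge\exp(-Kt)Q(0)$.*

*(b) For $t\le1$, $cD(t)^2\le Q(t)\le KD(t)^2$.*

*(c) For $t\ge1$, $cI\le Q(t)\le KI$.*

*Proof.* Along $\dot z=Az+\mu$, equation (9) gives
$$\frac d{dt}z^\top Qz=z^\top Hz+\mu^\top\Gamma^{-1}\mu-(\mu-\Gamma Qz)^\top\Gamma^{-1}(\mu-\Gamma Qz).$$
Therefore
$$\zeta^\top Q(t)\zeta=\min_{\mu:\ z(t)=\zeta}\Big[z(0)^\top Q(0)z(0)+\int_0^t(z^\top Hz+\mu^\top\Gamma^{-1}\mu)\Big]. \tag{10}$$

(a) Let $|z|_0^2=z^\top Q(0)z$. The associated operator norm does not depend on $\rho$. By Gronwall's inequality and $\varepsilon\le1$,
$$|\zeta|_0\le\exp(Kt)\Big(|z(0)|_0+\Big(Kt\int_0^t\mu^\top\Gamma^{-1}\mu\Big)^{1/2}\Big).$$
By Cauchy–Schwarz, $|\zeta|_0^2$ is at most $(1+Kt)\exp(2Kt)$ times the cost in (10).

(b) Lemma 5 and (10) give $Q(t)\ge c\operatorname{diag}(t^{2j-1}I_{n_j})$. Averaging this with (a) gives the lower bound. For the upper bound, take $\mu=0$ in (10), and use $|z(0)|\le K|\zeta|$ and the second part of Lemma 5.

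(c) For the lower bound, apply Lemma 5 on $[t-1,t]$. For the upper bound, use the path $z(s)=\max(0,s-t+1)\zeta$ in (10). ∎

We record some consequences, valid on $[0,1]$. We have $\sqrt2\ge m\ge d_1\ge\dots\ge d_r$, and
$$t^{j-k}d_k(s)\le d_j(t)\qquad(k\le j,\ s\le t). \tag{11}$$
By Lemma 6(b), the matrix $D^{-1}QD^{-1}$ and its inverse $DPD$ are bounded. Thus
$$|Dz|\asymp(z^\top Qz)^{1/2}\asymp|D^{-1}Qz|. \tag{12}$$
Finally, because $d_j$ decreases with $j$,
$$|DBD^{-1}|\le r|B|\quad\text{for every block lower triangular }B. \tag{13}$$

## 4. The linear error equation

Let $B(t)$ be measurable, bounded and block lower triangular. Constants in this section may also depend on a bound for $|B|$. Consider
$$\dot e=(A-PH+B)e+w-PC^\top R^{-1}v, \tag{14}$$
and put $U=(e^\top Qe)^{1/2}$ and $\eta=Qe$. By (9) and Young's inequality,
$$\begin{aligned}\frac d{dt}U^2&=-e^\top He-\eta^\top\Gamma\eta+2e^\top QBe+2\eta^\top w-2e_1^\top R^{-1}v\\ &\le-\frac\gamma2|\eta|^2+2e^\top QBe+K(|v|^2+|w|^2).\end{aligned}\tag{15}$$

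Let $N(t)$ be the block superdiagonal part of $A(t)$, and let $\Xi(t,s)$ be the transition matrix of $-N^\top$.

**Lemma 7.** *The following hold for $0\le t\le1$.*

*(a) $U(t)\le\exp(Kt)U(0)+K\nu_0$.*

*(b) If $v=w=0$ and $\delta(t)=\eta(t)-\Xi(t,0)\eta(0)$, then*
$$m(t)|D(t)^{-1}\delta(t)|+|\eta(t)|\le K|e(0)|/b.$$

*(c) $|e(1)|\le K(|e(0)|/b+\nu_0)$.*

*Proof.* (a) By (12) and (13), $|e^\top QBe|\le KU^2$. Apply Gronwall's inequality to (15).

(b) Equations (9) and (14) give
$$\dot\eta=-N^\top\eta+g,\qquad g=-(A-N)^\top\eta-Q\Gamma\eta+QBe. \tag{16}$$
With $\bar Q=D^{-1}QD^{-1}$, we have
$$D^{-1}g=-\big(D(A-N)D^{-1}\big)^\top D^{-1}\eta-\bar Q(D\Gamma D)D^{-1}\eta+\bar Q(DBD^{-1})De.$$
Since $A-N$ is block lower triangular, (12) and (13) imply
$$|D^{-1}g|\le KU. \tag{17}$$

Next we show that
$$|D(t)^{-1}\Xi(t,s)D(s)|\le K\,\frac{m(s)}{m(t)}\qquad(0\le s\le t\le1). \tag{18}$$
Successive integration shows that $\Xi$ is block lower triangular, with $|\Xi_{jk}(t,s)|\le Kt^{j-k}$. By (11), block $(j,k)$ of the matrix in (18) has norm at most $Kd_k(s)/d_k(t)$. If $t\le\tau$, then
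$$d_k(s)/d_k(t)\le1\le\sqrt2\,m(s)/m(t).$$
If $t\ge\tau$, then $\varepsilon\le\tau^{2k-1}$ gives
$$\frac{d_k(s)^2}{d_k(t)^2}\le\Big(\frac\tau t\Big)^{2k-1}+\Big(\frac st\Big)^{2k-1}\le\frac{\tau+s}t\le2\,\frac{m(s)^2}{m(t)^2}.$$
This proves (18).

Set $W(t)=\int_0^tmU$. Since $\delta(t)=\int_0^t\Xi(t,s)g(s)\,ds$, estimates (17) and (18) give
$$m|D^{-1}\delta|\le KW. \tag{19}$$
Also $|\Xi(t,0)\eta(0)|\le K\varepsilon|e(0)|$. Hence, by (12),
$$\dot W=mU\le K\psi\,|e(0)|+KW,\qquad \psi:=\varepsilon m/d_r.$$
Because $d_r^2=\tau^{2r-1}+t^{2r-1}\asymp(t+\tau)^{2r-1}$,
$$\int_0^1\psi\le K\varepsilon\int_0^1(t+\tau)^{1-r}\,dt\le K/b. \tag{20}$$
Indeed, the last integral equals $1$ for $r=1$ and $\log(1+1/\tau)$ for $r=2$. For $r\ge3$ it is at most $\tau^{2-r}$, and $\varepsilon\tau^{2-r}=\tau^{r+1}=1/b$.

Gronwall's inequality now gives $W(1)\le K|e(0)|/b$. The claim follows from (19), $|\delta|\le m|D^{-1}\delta|$ and $\varepsilon\le1/b$.

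(c) Split $e$ into the homogeneous solution and the forced solution starting at zero. Apply (b) to the first and (a) to the second, and use $Q(1)\ge cI$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Let $[0,T_*)\subset[0,T)$ be the maximal interval on which the given solution exists and $|e|<S$. By (4), $T_*>0$. We first prove the estimates on this interval, where $A=f_x(t,\hat x)$ is admissible.

**Step 1: exact reduction to (14).** Let $\pi_je=(e_1,\dots,e_j,0,\dots,0)$. By (2),
$$f_j(t,x)-f_j(t,\hat x)=f_j(t,x)-f_j(t,x-\pi_je)+A_{j,j+1}e_{j+1},$$
with the last term absent for $j=r$. Thus $f(t,x)-f(t,\hat x)=(A+B)e$, where $B_{jk}=0$ for $k>j$ and
$$B_{jk}=\int_0^1\big[\partial_{x_k}f_j(t,x-s\pi_je)-\partial_{x_k}f_j(t,\hat x)\big]\,ds\qquad(k\le j).$$
All the evaluation points are within $|e|$ of $x$. So (H$_S$) gives
$$|B|\le2r\min\{L,\omega(|e|)\}. \tag{21}$$
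The error therefore solves (14). Extend $A$ admissibly, and $B$ by zero, beyond $T_*$. Lemmas 6 and 7 then apply with constants depending only on the data.

**Step 2: $t\le1$.** Lemma 7(a) and (12) give $|De|\le K(\sqrt\varepsilon|e_0|+\nu_0)$, which is (6). In particular, for some $K_1\ge1$,
$$\|e(t)\|\le K_1\big(1+(t/\tau)^{2r-1}\big)^{-1/2}\|e_0\|+K\sqrt\rho\,\nu_0.$$
For $t\ge K_1^2\tau$, the coefficient of $\|e_0\|$ is at most $1$.

For $t\le K_1^2\tau$, use $\|z\|^2=\rho|\Pi|\,z^\top Q(0)z$. Lemmas 6(a) and 7(a) give
$$\|e(t)\|\le\exp(Kt)\|e_0\|+K\sqrt\rho\,\nu_0,$$
and here $\exp(Kt)=1+O(\tau)$. This proves (5) for $t\le1$.

**Step 3: $t\ge1$.** Lemma 6(c) gives the bounds on $P$. Together with (15) and (21), it also provides $\lambda,\delta_0>0$, depending only on the data, such that
$$\frac d{dt}U^2\le-2\lambda U^2+K(|v|^2+|w|^2)\qquad\text{whenever }|e|\le\delta_0.$$
Integrating and using Lemma 7(c), we get
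$$|e(t)|\le K_2\big(\exp(-\lambda t)|e_0|/b+\nu\big).$$
This holds at $t=1$, and afterwards for as long as $|e|\le\delta_0$.

Take the constant in (4) larger than $2K_2/\delta_0$. Then the right side stays below $\delta_0/2$, so by continuity the estimate holds on all of $[1,T_*)$. This is (7). Since $1/b=O(\tau)$, it also gives (5) for $t\ge1$.

**Step 4: continuation.** Take the constant in the theorem larger than all those above. Then $|e|\le E<S$ on $[0,T_*)$. By Lemma 6, $P$ and $P^{-1}$ are bounded there. If $T_*<T$, the solution would continue past $T_*$ with $|e|<S$, a contradiction. ∎

*Proof of Corollary 2.* (a) Choose $S=1+2\max_{|z|\le M}\|z\|$. By compactness, (H$_S$) holds for all the trajectories considered, with common data independent of $\rho$. These data fix $K$. Now take $\rho$ so large that $K\tau\le1$ and $KM<b$. Then (4) holds.

The order of these choices matters: $K$ depends on $S$, but the overshoot factor $1+K\tau$ still tends to $1$.

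(b) We follow the usual pattern of separation proofs [15]. By Kurzweil's converse theorem [16], there is a smooth positive definite function $V$ on $\Omega$, with compact sublevel sets, such that $\nabla V(x)\cdot F(x,k(x))<0$ for $x\ne0$. Put
$$h=\max_XV,\qquad S=1+2\max_{X\times\hat X}\|x-\hat x\|.$$

Let $[0,T)$ be the maximal interval on which the closed-loop solution exists with $V(x)<h+1$ and $|e|<S$. On this interval, $x$, $\hat x$ and $u$ lie in compact sets independent of $\rho$. So (H$_S$) holds with fixed data, and
$$\dot V\le\nabla V(x)\cdot F(x,k(x))+K'|e|, \tag{22}$$
where $K'$ is independent of $\rho$.

For large $\rho$, Theorem 1 gives $|e|\le S-1$. By (6), (7) and dominated convergence, $\int_0^T|e|\to0$ as $\rho\to\infty$, uniformly over the initial conditions. Hence $V(x)\le h+\frac12$ for large $\rho$. Since $P$ and $P^{-1}$ stay bounded, $T=\infty$.

Finally, $e(t)\to0$ by (7). For each $\alpha>0$, (22) then shows that at large times $\dot V$ is below a negative constant whenever $\alpha\le V\le h+1$. Thus $V(x(t))\to0$. ∎

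## 6. Proof of sharpness

In this section the blocks are scalar, $\Gamma$ and $R$ are constant, and $P$ solves the Riccati equation with $A\equiv N$. We first show that Lemma 7(c) is optimal.

**Lemma 8.** *The solution of $\dot z=(N-PH+\ell\ell^\top)z$, $z(0)=\Pi\ell$, satisfies $|z(1)|\ge c/b$ for all $\rho\ge1$.*

*Proof.* Put $\eta=Qz$, so that $\eta(0)=\varepsilon\ell$. For $r=1$ we have $\dot\eta=(1-Q\Gamma)\eta$ with $Q$ bounded, and the claim follows.

Let $r\ge2$. Since $N^\top\ell=0$, we have $\eta=\varepsilon\ell+\delta$ in the notation of Lemma 7. The first component of (16) is
$$\dot\eta_1=-(Q\Gamma\eta)_1+Q_{1r}\big(\varepsilon P_{rr}+(P\delta)_r\big),\qquad\eta_1(0)=0.$$
By Lemma 6(b),
$$|Q_{1r}|\le Kd_1d_r,\qquad |(P\delta)_r|\le Kd_r^{-1}|D^{-1}\delta|,\qquad P_{rr}\asymp d_r^{-2}.$$
Since $d_1\le m$, Lemma 7(b) gives, uniformly on $[0,1]$,
$$\dot\eta_1=\varepsilon Q_{1r}P_{rr}+O(1/b). \tag{23}$$

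Let $\Phi(t)=\exp(-Nt)$. Variation of constants in (9) gives
$$Q(t)=\Phi(t)^\top Q(0)\Phi(t)+\int_0^t\Phi(t-s)^\top(H-Q\Gamma Q)(s)\,\Phi(t-s)\,ds.$$
The first column of $\Phi$ is $(1,0,\dots,0)^\top$, and $\Phi_{kr}(t)=(-t)^{r-k}/(r-k)!$. Also $|(Q\Gamma Q)_{1k}|\le Kd_1d_k$. Using (11), we obtain
$$Q_{1r}(t)=\frac{(-1)^{r-1}t^r}{R\,r!}+O\big(\varepsilon+t\,d_1(t)d_r(t)\big).$$

In (23), this remainder contributes $O(\varepsilon+t\psi(t))$. Integrating and using (20), we find for $0<t_0\le\frac12$ that
$$(-1)^{r-1}\eta_1(t_0)\ge c\,\varepsilon\int_0^{t_0}\frac{t^r\,dt}{\varepsilon+t^{2r-1}}-\frac{Kt_0}{b},$$
with $c,K$ independent of $t_0$. If $\tau\le t_0^2$, the first term is at least
$$\frac{c\,\varepsilon}2\int_\tau^{\sqrt\tau}t^{1-r}\,dt\ge\frac{c_1}b,$$
where $c_1>0$ is also independent of $t_0$. Indeed, for $r=2$ the integral is $\frac16\log\rho$, and $\rho\ge64$. For $r\ge3$, it suffices to integrate over $[\tau,2\tau]$.

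Now fix $t_0$ with $Kt_0\le c_1/2$. If $\tau\le t_0^2$, then $|z(t_0)|\ge c|\eta(t_0)|\ge c/b$. On $[t_0,1]$, the coefficients of the equation for $z$ are bounded independently of $\rho$, by Lemma 6(b). Therefore $|z(1)|\ge c/b$.

If $\tau>t_0^2$, then $\rho$ is bounded. The coefficients are then uniformly bounded on all of $[0,1]$, and $|z(1)|\ge c\ge c/b$. ∎

*Proof of Theorem 3.* By Lemma 6(c), there is $p$ such that $|P(t)H|\le p$ for all $t\ge1$ and $\rho\ge1$. Put $\kappa=p+2$ and $M=\kappa I+\ell\ell^\top$. For $\alpha>0$, let $\xi$ be the global solution of
$$\dot\xi=(N-PH+M)\xi-M\sin\xi,\qquad\xi(0)=\alpha\Pi\ell.$$
Take $u(t)=\xi(t)$ as an open-loop input in (8).

The zero trajectory solves (8), and its output is zero. At the point $\xi(t)$, the right side of (8) equals $N\xi+M(\xi-\sin\xi)$, and its Jacobian in $x$ equals $N$. Hence $(\hat x,P)=(\xi,P)$ is exactly the solution of the EKF.

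The forcing $-M\sin\xi$ has norm at most $k_0=(\kappa+1)\sqrt r$. The homogeneous solution is $\alpha\exp(\kappa t)z(t)$, with $z$ as in Lemma 8. Applying Lemma 7(c), with $B=M$, to the forced part gives
$$|\xi(1)|\ge c\alpha/b-K.$$
Choose $\alpha=K'b$, with $K'$ independent of $\rho$ and so large that $|\xi(1)|>k_0$. For $t\ge1$, as long as $\xi\neq0$,
$$\frac d{dt}|\xi|\ge(\kappa-1-p)|\xi|-k_0=|\xi|-k_0.$$
Thus $|\hat x(t)|=|\xi(t)|\to\infty$. ∎

## 7. Proof of Theorem 4

Fix a finite horizon $T\ge1$ and let $\sigma\le1$, so that $\varepsilon=\sigma^2$. Constants may now also depend on $T$ and $e_0$. Write $|\cdot|_2$ for the $L^2$ norm of a random variable.

The matrices $A$ and $B$ of Section 5 are adapted and bounded, and Lemma 6 holds pathwise. The error solves a linear stochastic equation whose coefficients are bounded for each fixed $\sigma$. So the filter does not explode, and $e$ has locally bounded second moments. As in (16),
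$$d\eta=(-N^\top\eta+g)\,dt+\sigma\,dZ,\qquad dZ=Q\Gamma^{1/2}d\beta_1-C^\top R^{-1/2}d\beta_2,\qquad Z(0)=0.$$

**Step 1: size of the error.** Let $d\zeta=-N^\top\zeta\,dt+dZ$ with $\zeta(0)=0$, and let $t\le1$. Block row $j$ of $Q$ has norm $O(d_j)$. The observation noise enters only $Z_1$, and $\sqrt t\le d_1(t)$. The Itô isometry therefore gives $|Z_j(t)|_2\le Kd_j(t)$.

Now $\zeta_1=Z_1$ and $\zeta_j=Z_j-\int_0^tA_{j-1,j}^\top\zeta_{j-1}$. Induction and (11) give $|\zeta_j(t)|_2\le Kd_j(t)$, so $|D^{-1}\zeta|_2\le K$.

Pathwise,
$$\eta(t)=\Xi(t,0)\eta(0)+\sigma\zeta(t)+\int_0^t\Xi(t,s)g(s)\,ds.$$
Since $U(0)\le K\sigma$, estimates (12), (17) and (18) give
$$|U(t)|_2\le K\sigma+K\int_0^t|U(s)|_2\,ds.$$
Hence $|U(t)|_2\le K\sigma$ on $[0,1]$.

On $[1,T]$, the error equation has uniformly bounded linear drift coefficients and diffusion coefficients of size $O(\sigma)$. The same bound therefore holds there. By Lemma 6, $|e(t)|_2=O(\sigma)$ for each fixed $t>0$.

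**Step 2: limits of the coefficients.** Let $x^*$ be the noise-free trajectory from $x(0)$, and put $A^*=f_x(t,x^*)$. Let $Q^*$ solve the differential equation (9) with $A^*$ in place of $A$ and $Q^*(0)=0$.

Gronwall's inequality gives $|x(t)-x^*(t)|_2=O(\sigma)$. By Step 1 and (21), $A(t)-A^*(t)$ and $B(t)$ tend to zero in $L^2$ for every $t>0$. Both are bounded, so
$$\mathbb E\int_0^T(|A-A^*|^2+|B|^2)\to0.$$
The matrices $Q$ and $Q^*$ are bounded uniformly in $\sigma$. Subtracting their equations gives
$$\sup_{[0,T]}|Q-Q^*|\le K\Big(\sigma^2+\int_0^T|A-A^*|\Big)\to0\quad\text{in }L^2.$$
In particular, Lemma 6 implies that $Q^*(t)>0$ for $t>0$.

**Step 3: limit of the error.** Put $\theta=\eta/\sigma$ and $J=A^\top+Q\Gamma$. Then
$$d\theta=(-J\theta+\sigma^{-1}QBe)\,dt+dZ,\qquad\theta(0)=\sigma\Pi^{-1}e_0.$$
Define $J^*$ and $Z^*$ using $A^*$ and $Q^*$, and let $d\theta^*=-J^*\theta^*dt+dZ^*$ with $\theta^*(0)=0$.

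By (12), (13) and Lemma 6(c), $|QBe|\le K|B|U$ on $[0,T]$. Steps 1 and 2, Cauchy–Schwarz and the Itô isometry show that
$$\sigma^{-1}\mathbb E\int_0^T|QBe|+\mathbb E\int_0^T|J-J^*|\,|\theta^*|+\sup_{t\le T}\mathbb E|Z(t)-Z^*(t)|\to0.$$
Since $J$ is bounded, Gronwall's inequality gives $\mathbb E|\theta(t)-\theta^*(t)|\to0$.

The variable $\theta^*(t)$ is centered Gaussian. Its covariance $\Lambda$ solves
$$\dot\Lambda=-J^*\Lambda-\Lambda J^{*\top}+Q^*\Gamma Q^*+H,\qquad\Lambda(0)=0.$$
The matrix $Q^*$ solves this linear equation, so $\Lambda=Q^*$. Consequently
$$\Sigma(t)^{-1/2}e(t)=Q(t)^{-1/2}\theta(t)\to Q^*(t)^{-1/2}\theta^*(t)$$
in probability, and the limit has law $\mathcal N(0,I)$. ∎
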